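\documentclass[12pt]{amsart}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\PS}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[TMIB and modulation spaces]{Every translation-modulation invariant Banach space is a modulation space}
\author{Claude}
\date{Autonomous unpublished manuscript}

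\begin{abstract}
We prove that the generalized modulation spaces $\MM^F$ of Dimovski, Pilipovi\'c, Prangoski and Vindas are exactly the translation-modulation invariant Banach spaces of ultradistributions and their duals. The result holds in symmetric and non-symmetric Gelfand-Shilov classes, and the representation can be made isometric, with equality in the bounds for the weight functions. We characterize when $F$ can be chosen solid. We also compute $\MM^F$ when $F$ is a projective or injective tensor product of weighted Lebesgue spaces, for all exponents, and determine precisely which of these spaces are classical and which come from a solid space.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine which Banach spaces of ultradistributions are generalized modulation spaces. We also identify all those associated to projective and injective tensor products of two Lebesgue spaces.

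Feichtinger's modulation spaces \cite{F}, and the coorbit spaces of Feichtinger and Gr\"ochenig \cite{FG}, measure the short-time Fourier transform $V_gf$ in a solid function space; see \cite{G}. Dimovski, Pilipovi\'c, Prangoski and Vindas \cite{DPPV} replaced the solid space by an arbitrary translation-modulation invariant Banach space of ultradistributions (TMIB) $F$ on $\RR^{2d}$, or by the dual of one (DTMIB). Their main result on $\MM^F=\{f\,|\,V_gf\in F\}$, \cite[Theorem 4.8]{DPPV}, concerns symmetric Gelfand-Shilov classes. It states that $\MM^F$ is a TMIB when $F$ is, bounds its weight functions, and identifies its dual.

Feichtinger, Pilipovi\'c and Prangoski \cite{FPP} later computed $\MM^F$ for certain tensor products of amalgam spaces. They obtained amalgams $W(E,L^1_\eta)$ and $W(E,L^\infty_{\eta,0})$, and in particular $\MM^{L^p\hat\otimes_\pi L^q}=W(\FF L^q,L^1)$ for $1\le p\le q\le2$. They raised the converse question of when $W(E,L^p_\eta)$ is a generalized modulation space, and settled it for $p=1$. Debrouwere and Prangoski \cite{DP} characterized $\MM^F$ by Gabor coefficients in a sequence space attached to $F$. They computed that space for some tensor products and proposed to improve the results of \cite{FPP} in this way.

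In Section \ref{char} we turn \cite[Theorem 4.8]{DPPV} into an equivalence and remove its symmetry assumption (Theorem \ref{main}). Every TMIB or DTMIB $E$ equals $\MM^F$ for a space $F$ of the same kind, with
\[
\|V_gf\|_F=\|f\|_E\|g\|_{L^2}\quad\text{for all windows }g,
\]
and both weight bounds of \cite{DPPV} are equalities for this $F$. If $E$ is a TMIB, one may instead take for $F$ a projective or an injective tensor product. The question from \cite{FPP} therefore has an affirmative answer for every $p<\infty$. The proof is short. It uses the well-known factorization of $V_gf$ through $f\otimes\bar g$ \cite[Lemma 3.1.2]{G}, which exhibits $\MM^F$ as a slice of another TMIB. We then show that $F$ can be chosen solid if and only if the localization operators with bounded symbols act boundedly on $E$ (Theorem \ref{solid}).

Section \ref{tensor} treats the projective and injective tensor products of polynomially weighted Lebesgue spaces, for all $1\le p,q\le\infty$. The space $\MM^{L^p\hat\otimes_\pi L^q}$ is given by a mixed Lebesgue norm exactly when
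\[
p\le\min\{q,q'\},\quad\text{or}\quad q\in\{1,2\},\quad\text{or}\quad p=\infty\text{ and }q\ge2.
\]
For $q>2$ and $q'<p<\infty$ it comes from a solid space of a different kind, which we describe and whose form changes at $p=2$. For $1<q<2$ and $p>q$ it comes from no solid space. We claim no novelty for the case $p\le\min\{q,q'\}$, where the answer is of the type found in \cite{FPP,DP}, or for the elementary case $q=1$.

\section{Notation and Preliminaries}

We work in the setting of \cite{DPPV}, and cite \cite{DPPV,FPP} by the numbering of their arXiv versions. The weight sequences $M_p$ and $A_p$ satisfy Komatsu's conditions $(M.1)$ and $(M.2)$ \cite{K}, as well as $p!\subset M_p$ and $p!\subset A_p$. Their associated functions are $M(\cdot)$ and $A(\cdot)$. The symbol $\SSS^*_\dagger$ stands for any of
\[
\SSS^{(M_p)}_{(A_p)},\quad \SSS^{\{M_p\}}_{\{A_p\}},\quad \SSS^{(M_p)}_\emptyset,\quad \SSS^\emptyset_{(A_p)},\quad \SSS^\emptyset_\emptyset=\SSS.
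\]
If $*=\emptyset$, then $M(\tau\rho)$ is to be read as $\tau\ln(1+\rho)$, and similarly for $\dagger=\emptyset$. Quantifiers for the Roumieu case are put in parentheses. All these spaces are nuclear, contain the Gaussians, are invariant under invertible linear changes of variables, and satisfy $\SSS^*_\dagger(\RR^{2d})=\SSS^*_\dagger(\RR^d)\hat\otimes\SSS^*_\dagger(\RR^d)$.

We write $\FF f(\xi)=\hat f(\xi)=\int f(t)e^{-2\pi it\cdot\xi}dt$, $T_xf=f(\cdot-x)$, $M_\xi f=e^{2\pi i\xi\cdot(\cdot)}f$, and $\varrho(x,\xi)=M_\xi T_x$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear and $(f,h)=\langle f,\bar h\rangle$. A \emph{window} is a function $g\in\SSS^*_\dagger(\RR^d)\setminus\{0\}$. We set
\[
V_gf(z)=(f,\varrho(z)g),\qquad V_g^*\Phi=\int_{\RR^{2d}}\Phi(z)\varrho(z)g\,dz,
\]
so that $V_g^*V_g=\|g\|_{L^2}^2\Id$. The image of a Banach space under a linear bijection always carries the transported norm. Equalities of Banach spaces are meant up to equivalence of norms unless stated otherwise.

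A Banach space $E$ is a \emph{TMIB of class $*-\dagger$} if the inclusions $\SSS^*_\dagger\subseteq E\subseteq\SSS'^*_\dagger$ are continuous and dense, $E$ is invariant under all $T_x$ and $M_\xi$, and for some $\tau,C>0$ (for every $\tau>0$ and some $C>0$)
\[
\omega_E(x):=\|T_x\|_{\mathcal L(E)}\le Ce^{A(\tau|x|)},\qquad \nu_E(\xi):=\|M_{-\xi}\|_{\mathcal L(E)}\le Ce^{M(\tau|\xi|)}.
\]
A \emph{DTMIB} is the strong dual of a TMIB. We use the following facts from \cite[Section 3]{DPPV}.
\begin{itemize}
\item Translations and modulations are strongly continuous on a TMIB. Every TMIB or DTMIB $E$ is a Banach convolution module over $L^1_{\omega_E}$. A reflexive DTMIB is a TMIB.
\item If $E$ is a TMIB of class $*-\dagger$, then $\FF E$ is one of class $\dagger-*$, and the Bochner space $L^2(\RR^d;E)$ is one of class $*-\dagger$.
\item If $E_1$ and $E_2$ are TMIB, so is $E_1\hat\otimes_\epsilon E_2$. So is $E_1\hat\otimes_\pi E_2$ when one factor has the approximation property. (By \cite[Lemma 2.3]{FPP} this condition is automatic, but we do not need that.)
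\end{itemize}
By density, two TMIB whose norms are equivalent on $\SSS^*_\dagger$ coincide.

When $*\ne\dagger$, the two variables of $V_gf$ belong to different classes. Let $\FF_2$ be the Fourier transform in the second variable and put
\[
\PS=\FF_2\SSS^*_\dagger(\RR^{2d})=\SSS^*_\dagger(\RR^d)\hat\otimes\SSS^\dagger_*(\RR^d).
\]
Call a measurable function $v\ge0$ on $\RR^{2d}$ \emph{admissible} if $v(x,\xi)\le Ce^{A(\tau|x|)+M(\tau|\xi|)}$ for some $\tau,C>0$ (for every $\tau>0$ and some $C>0$). Powers of $1+|z|$ are admissible, and by $(M.2)$ so are products of admissible functions. If $v$ is admissible, then $\|v\Psi\|_{L^\infty}$ and $\|v\Psi\|_{L^1}$ are continuous seminorms on $\PS$, because $|\xi^\alpha\FF_2u(x,\xi)|\le\int|\partial_t^\alpha u(x,t)|\,dt$.

\begin{definition}
A Banach space $F\subseteq\PS'$ is a \emph{TMIB}, resp.\ \emph{DTMIB}, \emph{on phase space} if $\FF_2^{-1}F$ is a TMIB, resp.\ DTMIB, of class $*-\dagger$ on $\RR^{2d}$. Given a window $g$, its modulation space is
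\[
\MM^F=\{f\in\SSS'^*_\dagger(\RR^d)\,|\,V_gf\in F\},\qquad\|f\|_{\MM^F}=\|V_gf\|_F.
\]
\end{definition}

Equivalently, $F$ is a TMIB on phase space if $\PS\subseteq F\subseteq\PS'$ continuously and densely, $F$ is translation and modulation invariant, and $\omega_F(x,\xi)$ and $\nu_F(\xi,x)$ are admissible functions of $(x,\xi)$. For $*=\dagger$ these are just the TMIB on $\RR^{2d}$, and $\MM^F$ is the space defined in \cite{DPPV}. We write $\check\Phi_2(x,\xi)=\Phi(x,-\xi)$ and $\check F_2=\{\check\Phi_2\,|\,\Phi\in F\}$.

\section{Characterization of the generalized modulation spaces}\label{char}

\subsection{Slices}
Consider the operator
\[
Uu(x,\xi)=\int_{\RR^d}u(t,t-x)e^{-2\pi it\cdot\xi}dt.
\]
It is a unimodular linear change of variables followed by $\FF_2$. Hence it is an isomorphism of $\SSS^*_\dagger(\RR^{2d})$ onto $\PS$ and extends to one of $\SSS'^*_\dagger(\RR^{2d})$ onto $\PS'$. Linear changes of variables preserve the classes of TMIB and DTMIB. Thus $B\mapsto UB$ is a bijection from the TMIB, resp.\ DTMIB, on $\RR^{2d}$ onto those on phase space. Direct computation gives
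\begin{equation}\label{U1}
V_gf=U(f\otimes\bar g),\qquad\langle Uu,(Uw)\check{\ }_2\rangle=\langle u,w\rangle,
\end{equation}
for $u\in\SSS'^*_\dagger(\RR^{2d})$ and $w\in\SSS^*_\dagger(\RR^{2d})$, and
\begin{equation}\label{U2}
\begin{gathered}
T_{(x,0)}U=U(\Id\otimes T_{-x}),\qquad T_{(0,\xi)}U=U(M_\xi\otimes\Id),\\
M_{(0,-x)}U=U(T_x\otimes T_x).
\end{gathered}
\end{equation}

For $h\in\SSS^*_\dagger(\RR^d)$ define $S_h:\SSS'^*_\dagger(\RR^{2d})\to\SSS'^*_\dagger(\RR^d)$ by $\langle S_hu,\varphi\rangle=\langle u,\varphi\otimes h\rangle$. This map is continuous and sends test functions to test functions. By \eqref{U1}, $V_g^*=S_gU^{-1}$. If $B$ is a TMIB or a DTMIB on $\RR^{2d}$ and $g$ is a window, we define the \emph{slice}
\[
B_g=\{f\in\SSS'^*_\dagger(\RR^d)\,|\,f\otimes g\in B\},\qquad\|f\|_{B_g}=\|f\otimes g\|_B.
\]

\begin{lemma}\label{slice}
The space $B_g$ is a Banach space independent of $g$, and each $S_h:B\to B_g$ is bounded. If $B$ is a TMIB, then $B_g$ is a TMIB and $(B_g)'=(B')_g$.
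\end{lemma}

\begin{proof}
Let $B$ be a TMIB and put $a=U(g\otimes h)\in\PS$. Fourier inversion gives $\int a(y,\theta)e^{2\pi i\theta\cdot s}d\theta=g(s)h(s-y)$. Therefore, for test functions $u$,
\[
S_hu\otimes g=\int_{\RR^{2d}}a(y,\theta)\,(\Id\otimes M_\theta T_y)u\,dy\,d\theta.
\]
The function $\|\Id\otimes M_\theta T_y\|_{\mathcal L(B)}$ is admissible, so this is a Bochner integral in $B$ of norm at most $C\|u\|_B$. By density, $u\mapsto S_hu\otimes g$ is bounded on $B$. If $B=B_0'$ is a DTMIB, the same operator is bounded because it is the transpose of $w\mapsto S_gw\otimes h$ on $B_0$. In both cases $S_h:B\to B_g$ is bounded.

Given another window $g_1$, choose $h$ with $\langle g_1,h\rangle=1$. Then $f=S_h(f\otimes g_1)$, so $B_{g_1}\subseteq B_g$ continuously. This proves independence of the window.

From now on let $\langle g,h\rangle=1$. The space $B_g\otimes g$ is the range of the bounded projection $u\mapsto S_hu\otimes g$, so $B_g$ is complete. The inclusions $\SSS^*_\dagger\subseteq B_g\subseteq\SSS'^*_\dagger$ are continuous, the second because $f=S_h(f\otimes g)$. Moreover,
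\begin{equation}\label{slicew}
\|\varrho(z)\|_{\mathcal L(B_g)}\le\|\varrho(z)\otimes\Id\|_{\mathcal L(B)}.
\end{equation}

Let $B$ be a TMIB. Since $S_h$ maps $B$ onto $B_g$ and preserves test functions, $\SSS^*_\dagger(\RR^d)$ is dense in $B_g$. Hence $B_g$ is a TMIB. If $f'\in(B')_h$, then $\langle f',\varphi\rangle=\langle f'\otimes h,\varphi\otimes g\rangle$ shows that $f'\in(B_g)'$. If $f'\in(B_g)'$, then $f'\otimes h=f'\circ S_h\in B'$. Both inclusions are continuous, so $(B_g)'=(B')_h=(B')_g$.
\end{proof}

\subsection{The main theorem}
For $*=\dagger$, part (i) below is due to \cite[Section 4]{DPPV}.

\begin{theorem}\label{main}
Let the class $*-\dagger$ be arbitrary.
\begin{itemize}
\item[(i)] Let $F$ be a TMIB, resp.\ DTMIB, on phase space. Then $\MM^F$ is a TMIB, resp.\ DTMIB, independent of the window, $V_g^*:F\to\MM^F$ is bounded, and
\begin{equation}\label{weights}
\omega_{\MM^F}(x)\le\omega_F(x,0)\nu_F(0,x),\qquad\nu_{\MM^F}(x)\le\omega_F(0,-x).
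\end{equation}
If $F$ is a TMIB, then $(\MM^F)'=\MM^{\check F_2'}$.
\item[(ii)] Conversely, let $E$ be a TMIB, resp.\ DTMIB, on $\RR^d$. There is a TMIB, resp.\ DTMIB, $F$ on phase space such that $\MM^F=E$,
\[
\|V_gf\|_F=\|f\|_E\|g\|_{L^2}\qquad\text{for all }f\in E\text{ and all windows }g,
\]
and both inequalities in \eqref{weights} are equalities for every $x$. If $E$ is reflexive, uniformly convex, or a Hilbert space, then so is $F$.
\item[(iii)] Every TMIB $E$ on $\RR^d$ satisfies
\[
E=\MM^{\FF L^1\hat\otimes_\pi\FF E}=\MM^{\FF C_0\hat\otimes_\epsilon\FF E}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $B=U^{-1}F$. By \eqref{U1}, $\MM^F=B_{\bar g}$ isometrically and $U(B')=\check F_2'$. Also $V_g^*=S_gU^{-1}$. So everything except \eqref{weights} follows from Lemma \ref{slice}. The bounds \eqref{weights} follow from \eqref{slicew} and \eqref{U2}, since $T_x\otimes\Id=(T_x\otimes T_x)(\Id\otimes T_{-x})$.

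(ii) Suppose first that $E$ is a TMIB. Let $B=L^2(\RR^d;E)$, with norm
\[
\|u\|_B=\Big(\int_{\RR^d}\|u(\cdot,s)\|_E^2\,ds\Big)^{1/2},
\]
and set $F=UB$. If $f\in E$, then $\|f\otimes\bar g\|_B=\|f\|_E\|g\|_{L^2}$. If $u=f\otimes\bar g$ belongs to $B$, then
\[
\|g\|_{L^2}^2f=S_gu=\int u(\cdot,s)g(s)\,ds\in E.
\]
Thus $\MM^F=E$, with the stated identity.

If $E=E_0'$ is a DTMIB, let $B=L^2(\RR^d;E_0)'$ and $F=UB$. For $f\in E$, the Cauchy-Schwarz inequality gives $\|f\otimes\bar g\|_B\le\|f\|_E\|g\|_{L^2}$. Conversely, if $f\otimes\bar g\in B$, testing against $\varphi\otimes g$ gives
\[
|\langle f,\varphi\rangle|\,\|g\|_{L^2}\le\|f\otimes\bar g\|_B\|\varphi\|_{E_0}.
\]
So $f\in E$ and the identity holds again.

For any $z,z'$ we have $\|\varrho(z)\otimes\varrho(z')\|_{\mathcal L(B)}=\|\varrho(z)\|_{\mathcal L(E)}$. This is clear in the first case and follows by transposition in the second. Hence \eqref{U2} yields
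\[
\omega_F(x,0)=1,\qquad\nu_F(0,x)=\omega_E(x),\qquad\omega_F(0,-x)=\nu_E(x),
\]
which is equality in \eqref{weights}. If $E$ has one of the three listed properties, it is reflexive, and $B=L^2(\RR^d;E)$ in both cases. This space inherits reflexivity \cite[Chapter IV]{DU}, uniform convexity \cite{Day}, and the Hilbert structure from $E$.

(iii) The two tensor products are the images under $\FF_2$ of the TMIB $\FF L^1\hat\otimes_\pi E$ and $\FF C_0\hat\otimes_\epsilon E$, so they are TMIB on phase space. For $f\in\SSS^*_\dagger(\RR^d)$,
\[
\FF_2^{-1}V_gf(x,t)=f(t)\overline{g(t-x)}=\int_{\RR^d}e^{-2\pi ix\cdot\theta}\,\overline{\hat g(-\theta)}\,M_\theta f(t)\,d\theta.
\]
Recall that $L^1\hat\otimes_\pi E=L^1(\RR^d;E)$ and $C_0\hat\otimes_\epsilon E=C_0(\RR^d;E)$ \cite{R}. The two modulation norms of $f$ are therefore
\[
\int_{\RR^d}|\hat g(-\theta)|\,\|M_\theta f\|_E\,d\theta\qquad\text{and}\qquad\sup_{\theta\in\RR^d}|\hat g(-\theta)|\,\|M_\theta f\|_E.
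\]
Both are equivalent to $\|f\|_E$, because $\hat g\in\SSS^\dagger_*\setminus\{0\}$ and
\[
\|f\|_E/\nu_E(\theta)\le\|M_\theta f\|_E\le\nu_E(-\theta)\|f\|_E.
\]
All three spaces are TMIB by (i), so they coincide.
\end{proof}

Since $\MM^F$ is isometric to a closed subspace of $F$, we obtain the converse of \cite[Corollary 4.7]{DPPV}.

\begin{corollary}
A TMIB is reflexive if and only if it equals $\MM^F$ for some reflexive TMIB $F$ on phase space.
\end{corollary}

The next corollary addresses the question from \cite{FPP}.

\begin{corollary}
Let $E$ be a TMIB of tempered distributions and $\eta$ a polynomially moderate weight. The amalgam spaces $W(E,L^p_\eta)$, $1\le p<\infty$, $W(E,L^\infty_{\eta,0})$, and $W(E',L^p_\eta)$, $1\le p\le\infty$, are all generalized modulation spaces.
\end{corollary}

\begin{proof}
Each is a TMIB or a DTMIB by \cite[Lemma 3.2]{FPP}. Apply Theorem \ref{main} (ii).
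\end{proof}

\subsection{Solid representations}
A Banach space $Y\subseteq L^1_{\rm loc}(\RR^{2d})$ is \emph{solid} if $a\Phi\in Y$ and $\|a\Phi\|_Y\le\|a\|_{L^\infty}\|\Phi\|_Y$ for all $a\in L^\infty$ and $\Phi\in Y$. The implication (a)$\Rightarrow$(b) below is standard in coorbit theory.

\begin{theorem}\label{solid}
Let $E$ be a TMIB on $\RR^d$ and $g$ a window. The following are equivalent:
\begin{itemize}
\item[(a)] $E=\MM^Y$ for a solid TMIB $Y$ on phase space;
\item[(b)] there is $C>0$ such that $\|V_g^*(aV_gf)\|_E\le C\|a\|_{L^\infty}\|f\|_E$ for all $a\in L^\infty(\RR^{2d})$ and $f\in\SSS^*_\dagger(\RR^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
The boundedness of $V_g^*:Y\to\MM^Y$ gives (a)$\Rightarrow$(b).

Assume (b). The function $v(z)=\|\varrho(z)\|_{\mathcal L(E)}$ is submultiplicative and admissible. For measurable $\Phi$ put
\[
\|\Phi\|_Y=\sup_{\|h\|_{E'}\le1}\int_{\RR^{2d}}|\Phi(z)|\,|\langle h,\varrho(z)g\rangle|\,dz.
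\]
Then $\|\Phi\|_Y\le\|g\|_E\|\Phi\|_{L^1_v}$. Since $\varrho(z+w)$ is a unimodular multiple of $\varrho(w)\varrho(z)$, we also have $\|T_w\Phi\|_Y\le v(w)\|\Phi\|_Y$.

Choose $h\in E'$ with $\langle h,g\rangle\ne0$. By continuity, $|\langle h,\varrho(z)g\rangle|$ is bounded below on a ball $Q$ centered at $0$. Hence $\int_{w+Q}|\Phi|\le Cv(-w)\|\Phi\|_Y$ for all $w$. Integrating in $w$, we get for $\Psi\in\PS$
\[
\int|\Phi\Psi|\le C\|\Phi\|_Y\int v(-w)\sup_{w+Q}|\Psi|\,dw\le C'\|\Phi\|_Y\sup_z v(-z)(1+|z|)^{2d+1}|\Psi(z)|.
\]
By Fatou's lemma, the functions with $\|\Phi\|_Y<\infty$ form a Banach space. It is solid, and the last estimates show that it maps continuously into $L^1_{\rm loc}$ and $\PS'$. The map into $\PS'$ is injective: if $\Phi$ annihilates $\PS$, its product with a Gaussian has vanishing Fourier transform. The same argument and the Hahn-Banach theorem show that $\PS$ is dense in $L^1_v$.

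Let $Y$ be the closure of $L^1_v$ in this Banach space. Translations and multiplications by bounded functions preserve $L^1_v$, hence $Y$. Modulations are isometries of $Y$, and $\omega_Y\le v$. So $Y$ is a solid TMIB on phase space. For a test function $f$,
\[
\|V_gf\|_Y=\sup_{\|a\|_{L^\infty}\le1}\|V_g^*(aV_gf)\|_E.
\]
This lies between $\|g\|_{L^2}^2\|f\|_E$ and $C\|f\|_E$. As $E$ and $\MM^Y$ are both TMIB, they coincide.
\end{proof}

\section{Modulation spaces associated to tensor products of Lebesgue spaces}\label{tensor}

In this section $*=\dagger=\emptyset$. Fix $1\le p,q\le\infty$ and write $r=q'$ for the conjugate exponent of $q$. Let $\eta_1,\eta_2$ be continuous polynomially moderate weights on $\RR^d$, that is, $0<\eta_i(x+y)\le C\eta_i(x)(1+|y|)^\tau$. We consider
\[
F_\pi=L^p_{\eta_1}\hat\otimes_\pi L^q_{\eta_2},\qquad F_\epsilon=L^{p'}_{1/\eta_1}\hat\otimes_\epsilon L^{q'}_{1/\eta_2}.
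\]
Here a factor $L^\infty_\eta$ stands for $\{f\,|\,\eta f\in C_0\}$, so that both spaces are TMIB. As the parameters vary, we obtain all projective and injective tensor products of two such spaces.

A distribution $\Phi$ belongs to $F_\pi'$ exactly when
\[
\|\Phi\|_{F_\pi'}=\sup\{|\langle\Phi,\varphi\otimes\psi\rangle|\,:\,\varphi,\psi\in\SSS,\ \|\varphi\|_{L^p_{\eta_1}}\le1,\ \|\psi\|_{L^q_{\eta_2}}\le1\}
\]
is finite. On $\SSS\otimes\SSS$ this is the norm of $F_\epsilon$. Hence $F_\epsilon$ is the closure of $\SSS(\RR^{2d})$ in $F'_\pi$, and $\MM^{F_\epsilon}$ is the closure of $\SSS(\RR^d)$ in $\MM^{F'_\pi}$. Since $\int V_gf(x,\cdot)\varphi(x)\,dx=\FF(f\cdot(\varphi*\bar g))$, we have
\begin{equation}\label{mult}
\|V_gf\|_{F'_\pi}=\sup\big\{\|\FF(f\cdot(\varphi*\bar g))\|_{L^r_{1/\eta_2}}\,:\,\varphi\in\SSS,\ \|\varphi\|_{L^p_{\eta_1}}\le1\big\}.
\end{equation}

\subsection{Discretization}
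Fix a real $\phi\in\DD((-1,1)^d)$ with $\sum_{k\in\ZZ^d}(T_k\phi)^2=1$. For $f\in\SSS'$ and polynomially bounded matrices $u=(u_{k,n})_{k,n\in\ZZ^d}$ set
\[
(\sC f)_{k,n}=V_\phi f(k,n/2),\qquad\sD u=\sum_{k,n}u_{k,n}M_{n/2}T_k\phi.
\]
Expanding each $fT_k\phi$ in a Fourier series on $k+(-1,1)^d$ gives $\sD\sC=2^d\Id$. This is the painless expansion of \cite{DGM}. Put $m_{k,n}=\eta_1(k)\eta_2(n/2)$; products and quotients of matrices are entrywise.

With $\TT^d=\RR^d/\ZZ^d$, define
\begin{equation}\label{N}
N(u)=\sup_{\|c\|_{\ell^p}\le1}\bigg\|\Big(\Big\|\sum_kc_ku_{k,n}e^{2\pi ik\cdot\theta}\Big\|_{L^r(\TT^d)}\Big)_n\bigg\|_{\ell^r},
\end{equation}
where $c$ is always finitely supported. Let $c_{00}$ be the space of finitely supported matrices and put
\[
N^*(v)=\sup\{|(u,v)|\,:\,u\in c_{00},\ N(u)\le1\}.
\]
Both norms lie between the $\ell^\infty$ and $\ell^1$ norms and are invariant under shifts of $(k,n)$. Neither increases when a matrix is multiplied by the indicator of a product set $I_1\times I_2$. Let $\mathbf n$ be the Banach space $\{N<\infty\}$ and $\mathbf n_0$ the closure of $c_{00}$ in it. Let $\mathbf n_*$ be the closure of $c_{00}$ in $\{N^*<\infty\}$.

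An abstract Gabor characterization of $\MM^F$ is given in \cite{DP}. We prove the concrete form we need directly.

\begin{proposition}\label{disc}
For $f\in\SSS'(\RR^d)$ we have, with equivalence of norms,
\begin{gather*}
f\in\MM^{F'_\pi}\iff\sC f/m\in\mathbf n,\qquad f\in\MM^{F_\epsilon}\iff\sC f/m\in\mathbf n_0,\\
f\in\MM^{F_\pi}\iff m\,\sC f\in\mathbf n_*.
\end{gather*}
In each case $\sD$ is bounded from the weighted sequence space to the modulation space.
\end{proposition}

\begin{proof}
\emph{Step 1: $N(\sC f/m)\lesssim\|f\|_{\MM^{F'_\pi}}$.} Every Schwartz function is a convolution of two Schwartz functions \cite{V}, so we may write $\phi=\chi_1*\chi_2$ with $\chi_i\in\SSS$. The function $\varphi=\sum_kc_k\eta_1(k)^{-1}T_k\chi_1$ satisfies $\|\varphi\|_{L^p_{\eta_1}}\lesssim\|c\|_{\ell^p}$. Thus \eqref{mult} with $g=\bar\chi_2$ gives
\begin{equation}\label{step1}
\Big\|\sum_kc_k\eta_1(k)^{-1}V_\phi f(k,\cdot)\Big\|_{L^r_{1/\eta_2}}\lesssim\|c\|_{\ell^p}\|f\|_{\MM^{F'_\pi}}.
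\end{equation}
Put
\begin{gather*}
f_k(\xi)=e^{2\pi ik\cdot\xi}V_\phi f(k,\xi)=\FF(\phi\,T_{-k}f)(\xi),\\
G(\xi,\theta)=\sum_kc_k\eta_1(k)^{-1}f_k(\xi)e^{-2\pi ik\cdot\theta},\qquad\gamma(\xi)=\|G(\xi,\cdot)\|_{L^r(\TT^d)}.
\end{gather*}
For fixed $\theta$, $G(\xi,\xi+\theta)$ is the sum in \eqref{step1} with $c_k$ replaced by $c_ke^{-2\pi ik\cdot\theta}$. Taking the $L^r(\TT^d)$ norm in $\theta$, we obtain $\|\gamma\|_{L^r_{1/\eta_2}}\lesssim\|c\|_{\ell^p}\|f\|_{\MM^{F'_\pi}}$.

Choose $\kappa\in\SSS$ with $\FF^{-1}\kappa=1$ near the support of $\phi$. Then $f_k=f_k*\kappa$ for all $k$, so $\gamma\le\gamma*|\kappa|$ by Minkowski's inequality. Schur's test now gives
\[
\|(\gamma(n/2)/\eta_2(n/2))_n\|_{\ell^r}\lesssim\|\gamma\|_{L^r_{1/\eta_2}}.
\]
After the substitution $\theta\mapsto n/2-\theta$, the left side is the quantity under the supremum in $N(\sC f/m)$.

\emph{Step 2: $\|\sD u\|_{\MM^{F'_\pi}}\lesssim N(u/m)$.} By truncation to finite product sets, and since the norm \eqref{mult} is lower semicontinuous for weak convergence in $\SSS'$, we may assume $u\in c_{00}$. Take a real window $g\in\DD$, let $\|\varphi\|_{L^p_{\eta_1}}\le1$, and put $h=\varphi*g$. Choose $\chi\in\DD((-1,1)^d)$ equal to $1$ on the support of $\phi$, and expand
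\[
\chi\,T_{-k}h=\sum_{j\in\ZZ^d}a_{k,j}e^{\pi ij\cdot t}\quad\text{on }(-1,1)^d.
\]
Integration by parts gives $|a_{k,j}|\le C_l(1+|j|)^{-l}\int_{|x-k|\le R}|\varphi|$ for every $l$, with $R$ depending only on $g$ and $d$. Hence
\begin{equation}\label{akj}
\|(\eta_1(k)a_{k,j})_k\|_{\ell^p}\le C_l'(1+|j|)^{-l}.
\end{equation}
Since $hT_k\phi=\sum_ja_{k,j}T_kM_{j/2}\phi$, we have $\FF(h\,\sD u)=\sum_jR_j$, where
\[
R_j(\xi)=\sum_n\hat\phi\big(\xi-\tfrac{n+j}2\big)P_{j,n}(\xi),\qquad P_{j,n}(\xi)=\sum_ka_{k,j}u_{k,n}e^{-2\pi ik\cdot(\xi-n/2)}.
\]
Put $b(\xi)=(1+|\xi|)^\tau|\hat\phi(\xi)|$. Moderateness of $\eta_2$ gives
\[
\frac{|R_j(\xi)|}{\eta_2(\xi)}\lesssim(1+|j|)^\tau\sum_nb\big(\xi-\tfrac{n+j}2\big)\frac{|P_{j,n}(\xi)|}{\eta_2(n/2)}.
\]
The sums $\sum_nb(\xi-n/2)$ are bounded in $\xi$, and the $P_{j,n}$ are $\ZZ^d$-periodic. H\"older's inequality in $n$, followed by integration in $\xi$, therefore yields
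\begin{align*}
\|R_j\|_{L^r_{1/\eta_2}}&\lesssim(1+|j|)^\tau\big\|\big(\|P_{j,n}\|_{L^r(\TT^d)}/\eta_2(n/2)\big)_n\big\|_{\ell^r}\\
&\lesssim(1+|j|)^{\tau-l}N(u/m),
\end{align*}
where we used \eqref{akj}. The same bound is immediate for $r=\infty$. Take $l>\tau+d$, sum over $j$, and apply \eqref{mult}.

\emph{Step 3.} Steps 1 and 2 and $\sD\sC=2^d\Id$ prove the assertions for $\MM^{F'_\pi}$. Those for $\MM^{F_\epsilon}$ follow by density, since $\sC$ maps $\SSS$ to rapidly decreasing matrices and $\sD c_{00}\subseteq\SSS$.

The space $F'_\pi$ is invariant under conjugation and $\overline{V_\phi f}=(V_\phi\bar f)\check{\ }_2$. So Theorem \ref{main} (i) gives, for $h\in\SSS$,
\[
\|h\|_{\MM^{F_\pi}}\asymp\sup\{|(f,h)|\,:\,\|f\|_{\MM^{F'_\pi}}\le1\}.
\]
For $u,v\in c_{00}$, Steps 1 and 2 now yield
\begin{gather*}
|(f,\sD v)|=|(\sC f/m,mv)|\lesssim\|f\|_{\MM^{F'_\pi}}N^*(mv),\\
|(u,m\,\sC h)|=|(\sD(mu),h)|\lesssim N(u)\|h\|_{\MM^{F_\pi}}.
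\end{gather*}
Thus $\|\sD v\|_{\MM^{F_\pi}}\lesssim N^*(mv)$ and $N^*(m\,\sC h)\lesssim\|h\|_{\MM^{F_\pi}}$. Density and $\sD\sC=2^d\Id$ finish the proof.
\end{proof}

\subsection{The sequence norms}
We write $\ell^a_k\ell^b_n$ for the mixed norm with inner exponent $b$ in $n$ and outer exponent $a$ in $k$, and likewise $\ell^a_n\ell^b_k$. For a sequence $c$, put $cu=(c_ku_{k,n})$. A \emph{graph} is a set $\Gamma\subseteq\ZZ^d\times\ZZ^d$ containing at most one point $(k,n)$ for each $n$.

The next result covers all exponents except $1<q<2$, $p>q$. The use of stable variables in (d) is borrowed from the Nikishin-Maurey-Pisier factorization theory; see \cite{P}.

\begin{proposition}\label{norms}
Let $1/s=1/p+1/q$. The following hold for $u,v\in c_{00}$.
\begin{itemize}
\item[(a)] If $p\le\min\{q,q'\}$, then $N(u)=\|u\|_{\ell^\infty_k\ell^r_n}$ and $N^*(v)=\|v\|_{\ell^1_k\ell^q_n}$.
\item[(b)] If $q=1$, then $N(u)=\|u\|_{\ell^\infty_n\ell^{p'}_k}$ and $N^*(v)=\|v\|_{\ell^1_n\ell^p_k}$.
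\item[(c)] If $p,q\ge2$, then
\[
N(u)\asymp\sup_{\|c\|_{\ell^p}\le1}\|cu\|_{\ell^r_n\ell^2_k},\qquad N^*(v)\asymp\inf_{v=cw}\|c\|_{\ell^p}\|w\|_{\ell^q_n\ell^2_k}.
\]
In particular, $N^*(v)\asymp\|v\|_{\ell^s_k\ell^2_n}$ if $q=2$, and $N^*(v)\asymp\|v\|_{\ell^q_n\ell^2_k}$ if $p=\infty$.
\item[(d)] If $q'<p<2$, then
\[
N(u)\asymp\sup_{\Gamma\text{ graph}}\|1_\Gamma u\|_{\ell^{s'}_k\ell^r_n},\qquad N^*(v)\asymp\inf\sum_j\|v^j\|_{\ell^s_k\ell^q_n},
\]
where the infimum is over finite sums $v=\sum_jv^j$ with each $v^j\in c_{00}$ supported in a graph.
\end{itemize}
\end{proposition}

\begin{proof}
We first evaluate $N$. In case (a), taking unit vectors for $c$ gives $N(u)\ge\|u\|_{\ell^\infty_k\ell^r_n}$. Put $a=\min\{q,r\}$. Then $\|\sum_kb_ke^{2\pi ik\cdot\theta}\|_{L^r}\le\|b\|_{\ell^a}$, by the Hausdorff-Young inequality if $r\ge2$ and by Parseval's identity if $r\le2$. Since $p\le a\le r$, Minkowski's inequality gives
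\[
\|cu\|_{\ell^r_n\ell^a_k}\le\|cu\|_{\ell^a_k\ell^r_n}\le\|c\|_{\ell^p}\|u\|_{\ell^\infty_k\ell^r_n},
\]
which is the reverse bound. In case (b) we have $r=\infty$, and the formula is the duality between $\ell^p$ and $\ell^{p'}$.

For $r\le2$ and every $p$,
\begin{equation}\label{khin}
N(u)\asymp\sup_{\|c\|_{\ell^p}\le1}\|cu\|_{\ell^r_n\ell^2_k}.
\end{equation}
The upper bound follows from $\|\cdot\|_{L^r(\TT^d)}\le\|\cdot\|_{L^2(\TT^d)}$. For the lower bound, replace $c_k$ by $\pm c_k$ in \eqref{N}, average the $r$th powers over all signs, and apply Khintchine's inequality. This settles (c).

In case (d) we have $r<p<2$. Put $K=\sup_{\|c\|_{\ell^p}\le1}\|cu\|_{\ell^r_n\ell^\infty_k}$, so that $K\lesssim N(u)$ by \eqref{khin}. Let $Z$ and $Z_k$, $k\in\ZZ^d$, be independent random variables with distribution function $e^{-1/t^2}$, $t>0$. Then $\mathbb EZ^p<\infty$, and $\max_k|b_k|Z_k$ has the same law as $\|b\|_{\ell^2}Z$. For $\|c\|_{\ell^p}\le1$, Jensen's inequality gives
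\begin{align*}
\|cu\|^r_{\ell^r_n\ell^2_k}\,\mathbb EZ^r&=\mathbb E\sum_n\max_k|c_kZ_ku_{k,n}|^r\\
&\le K^r\,\mathbb E\|(c_kZ_k)_k\|^r_{\ell^p}\le K^r(\mathbb EZ^p)^{r/p}.
\end{align*}
Hence $N(u)\asymp K$. Finally, $\|cu\|_{\ell^r_n\ell^\infty_k}=\sup_\Gamma\|c\,1_\Gamma u\|_{\ell^r}$. Since $1/s'=1/r-1/p$, H\"older's inequality and its converse give $K=\sup_\Gamma\|1_\Gamma u\|_{\ell^{s'}_k\ell^r_n}$.

We turn to $N^*$. Let $\sigma$ be the expression proposed for it. In each case $\sigma$ is a solid norm on $c_{00}$. Only the triangle inequality in (c) needs proof. Let $v^i=c^iw^i$, $i=1,2$, normalized so that $\|c^i\|_{\ell^p}^2=\|w^i\|^2_{\ell^q_n\ell^2_k}=t_i$. Put
\[
c=(|c^1|^2+|c^2|^2)^{1/2},\qquad w=(|w^1|^2+|w^2|^2)^{1/2}.
\]
Then $|v^1+v^2|\le cw$. Since $p,q\ge2$, both $\|c\|^2_{\ell^p}$ and $\|w\|^2_{\ell^q_n\ell^2_k}$ are at most $t_1+t_2$. Thus $\sigma(v^1+v^2)\le t_1+t_2$, as required.

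By the duality of mixed norms, the dual norm of $\sigma$ is the expression obtained for $N$. Restricting to a finite product set containing the support of $v$, finite-dimensional duality gives the formulas for $N^*(v)$. The two special cases in (c) follow from H\"older's inequality and its converse.
\end{proof}

\subsection{Classification}
Call a TMIB \emph{classical} if its norm is equivalent on $\SSS$ to a mixed Lebesgue norm of $wV_\phi f$. We allow any exponents in $[1,\infty]$, either order of integration, and any polynomially moderate weight $w$ on $\RR^{2d}$. For such norms, $\sC$ and $\sD$ are bounded with respect to the corresponding weighted mixed sequence norms \cite[Section 12.2]{G}; the second order of integration reduces to the first by the Fourier transform.

\begin{theorem}\label{class}
Let $E$ be either $\MM^{F_\pi}$ or $\MM^{F_\epsilon}$.
\begin{itemize}
\item[(i)] If $1<q<2$ and $p>q$, then $E\ne\MM^Y$ for every solid TMIB or DTMIB $Y$. For all other exponents, $E=\MM^Y$ for some solid TMIB $Y$.
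\item[(ii)] $E$ is classical if and only if $p\le\min\{q,q'\}$, or $q\in\{1,2\}$, or $p=\infty$ and $q\ge2$.
\end{itemize}
In the unweighted case, the classical instances of $\MM^{F_\pi}$ are
\[
\MM^{L^p\hat\otimes_\pi L^q}=\begin{cases}
W(\FF L^q,L^1),&p\le\min\{q,q'\},\\
M^{p,1},&q=1,\\
W(L^2,L^s),\quad 1/s=1/p+1/2,&q=2\le p,\\
M^{2,q},&p=\infty,\ q\ge2,
\end{cases}
\]
where one takes the closure of $\SSS$ if an exponent on the right is infinite.
\end{theorem}

\begin{proof}
The list, and the sufficiency in (ii), follow from Propositions \ref{disc} and \ref{norms}. For the rest, identify $(k,n)$ with the point $\lambda=(k,n/2)$ of phase space. Put $H=|V_\phi\phi|$, an even, rapidly decreasing function, and note that $\|\phi\|_{L^2}=1$.

Suppose that one of the cases of Proposition \ref{norms} holds. Then $N$ and $N^*$ are equivalent to solid shift-invariant norms on $c_{00}$, hence on $\ell^1$. For $f\in\SSS$ and $\|a\|_{L^\infty}\le1$, the identity $f=2^{-d}\sD\sC f$ gives
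\[
|(\sC V_\phi^*(aV_\phi f))_\lambda|\le\int|V_\phi f(z)|H(\lambda-z)\,dz\le\sum_\mu(H*H)(\lambda-\mu)\,|(\sC f)_\mu|.
\]
As $H*H$ decreases rapidly and $m$ is polynomially moderate, Proposition \ref{disc} yields $\|V_\phi^*(aV_\phi f)\|_E\lesssim\|f\|_E$. Theorem \ref{solid} proves the positive part of (i).

For the negative statements, let $\mathcal E$ be the space of matrices in $c_{00}$ supported in $2\ZZ^d\times2\ZZ^d$. The functions $M_{n/2}T_k\phi$ with $k,n\in2\ZZ^d$ are orthonormal. Indeed, different $k$ give disjoint supports, and $\FF(\phi^2)$ vanishes on $\ZZ^d\setminus\{0\}$. So for $u\in\mathcal E$ we have $\sC\sD u=u$ on $2\ZZ^d\times2\ZZ^d$. Restriction to this product set is contractive for $N$ and $N^*$. Hence these norms are dual to each other on $\mathcal E$, and Proposition \ref{disc} gives
\begin{equation}\label{even}
\|\sD(mu)\|_{\MM^{F_\epsilon}}\asymp N(u),\qquad\|\sD(u/m)\|_{\MM^{F_\pi}}\asymp N^*(u),\qquad u\in\mathcal E.
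\end{equation}

Suppose $E=\MM^Y$ with $Y$ a solid TMIB or DTMIB, and let $u,u'\in\mathcal E$ satisfy $|u'|\le|u|$. The reproducing formula gives $|u_\lambda|\le(|V_\phi\sD u|*H)(\lambda)$. Thus, for every $l$,
\[
|V_\phi\sD u'|\le\sum_\lambda|u_\lambda|\,T_\lambda H\le C_l\,|V_\phi\sD u|*(1+|\cdot|)^{-l}.
\]
Since $Y$ is solid and is a module over $L^1_{\omega_Y}$, it follows that $\|\sD u'\|_E\lesssim\|\sD u\|_E$. By \eqref{even}, and by duality if $E=\MM^{F_\pi}$, we conclude that
\begin{equation}\label{Nsolid}
N(|u|)\lesssim N(u),\qquad u\in\mathcal E.
\end{equation}

Suppose instead that $E$ is classical. As in \eqref{even}, $\|\sD u\|_E$ is then equivalent on $\mathcal E$ to a weighted mixed norm of $u$. Both $N$ and $N^*$ equal $1$ on unit matrices, which determines the weight up to equivalence. Using duality again, we see that
\begin{equation}\label{Nmixed}
N\text{ is equivalent on }\mathcal E\text{ to an unweighted mixed norm.}
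\end{equation}
In particular, \eqref{Nsolid} holds in this case too.

It remains to disprove \eqref{Nsolid} when $1<q<2$ and $p>q$, and \eqref{Nmixed} when $q>2$ and $q'<p<\infty$. Put $k_j=(2j,0,\dots,0)$ for $1\le j\le J$, and $\beta=\max\{1/2-1/p,0\}$.

In the first case $2<r<\infty$. Choose distinct points $n_\varepsilon\in2\ZZ^d$ indexed by $\varepsilon\in\{-1,1\}^J$. Set $u_{k_j,n_\varepsilon}=\varepsilon_j$, with all other entries zero. Khintchine's inequality gives
\[
N(u)\lesssim2^{J/r}\sup_{\|c\|_{\ell^p}\le1}\Big(\sum_{j=1}^J|c_{k_j}|^2\Big)^{1/2}=2^{J/r}J^\beta.
\]
On the other hand, taking $c_{k_j}=J^{-1/p}$ gives
\[
N(|u|)\ge2^{J/r}J^{-1/p}\Big\|\sum_{j=1}^Je^{4\pi ij\theta}\Big\|_{L^r(\TT)}\gtrsim2^{J/r}J^{1/q-1/p}.
\]
Since $1/q-1/p>\beta$, \eqref{Nsolid} fails as $J\to\infty$.

In the second case $r<2$ and $r<p<\infty$. Consider the indicators of the sets $\{(k_j,0)\}_j$, $\{(0,k_j)\}_j$ and $\{(k_j,k_j)\}_j$. By \eqref{khin}, their $N$-norms are of order $J^\beta$, $J^{1/r}$ and $J^{1/r-1/p}$, respectively. In any unweighted mixed norm, the third indicator has the same norm as one of the first two. But $\beta<1/r-1/p<1/r$, so \eqref{Nmixed} fails.
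\end{proof}

We close with the sharp form of \cite[Proposition 5.1]{DPPV}. It shows that the hypothesis $p_2\le p_1$ in the arXiv version of that result must be read as $p_1\le p_2$, which is how it is quoted in \cite{FPP}.

\begin{corollary}
$\MM^{L^p\hat\otimes_\pi L^q}\subseteq L^1(\RR^d)$ if and only if $p\le q\le2$.
\end{corollary}

\begin{proof}
For $p\le q\le2$ the space is $W(\FF L^q,L^1)$, which lies in $L^1$ by the Hausdorff-Young inequality.

Conversely, the inclusion is continuous by the closed graph theorem. Since $V_g^*(\varphi\otimes\psi)=(\varphi*g)\FF^{-1}\psi$, we get
\[
\|(\varphi*g)\FF^{-1}\psi\|_{L^1}\lesssim\|\varphi\|_{L^p}\|\psi\|_{L^q}.
\]
Take $\int g=1$ and $\varphi=\FF^{-1}\psi=\phi(\cdot/R)$. This gives $R^d\lesssim R^{d/p+d/q'}$ as $R\to\infty$, so $p\le q$.

Next, a matrix supported in $\{k=0\}$ has $N^*$-norm at most its $\ell^q$ norm. By Proposition \ref{disc}, $\|\sum_{j=1}^J\varepsilon_jM_{k_j/2}\phi\|_{L^1}\lesssim J^{1/q}$ for all signs $\varepsilon_j$, with $k_j$ as above. The average of the left side over the signs is of order $J^{1/2}$, so $q\le2$.
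\end{proof}

\end{document}
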